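\documentclass[twoside,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\newcommand{\Ult}{\operatorname{Ult}}
\newcommand{\PA}{\mathrm{PA}}
\newcommand{\CARD}{\mathrm{CARD}}
\newcommand{\WPHP}{\mathrm{WPHP}}
\newcommand{\GPHP}{\mathrm{GPHP}}
\newcommand{\FRT}{\mathrm{FRT}}

\begin{document}

\title{Small Covers and Definable Pigeonhole Principles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang proved that, over $I\Sigma_n$, the principle $\GPHP(\Sigma_{n+1})$ is strictly stronger than $\CARD(\Sigma_{n+1})$ and strictly weaker than $\WPHP(\Sigma_{n+1})$, and that even the finite Ramsey theorem for $\Sigma_{n+1}$-colorings fails to imply $\WPHP(\Sigma_{n+1})$.
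We give a simpler proof of these results, including the extension theorem behind the last one.
The only construction needed covers an interval of a countable model by a small coded set in a cofinal extension, and it makes no reference to definable maps.
\end{abstract}

\maketitle

\section{Introduction}\label{s:Introduction}

Dimitracopoulos and Paris \cite{DP} showed that the pigeonhole principle for $\Sigma_{n+1}$-definable maps has the strength of $B\Sigma_{n+1}$.
Several weaker principles have been studied since.
The cardinality scheme $\CARD$ and the generalized pigeonhole principle $\GPHP$ appear in Kaye's work \cite{Kaye} on $\kappa$-like models, and the weak pigeonhole principle $\WPHP$ was brought into reverse mathematics by Belanger et al.\ \cite{BCWWY}.
Wang \cite{Wang} added a definable finite Ramsey theorem $\FRT$ and proved, for $n>0$, that
\begin{align*}
  I\Sigma_n + \CARD(\Sigma_{n+1}) &\nvdash \GPHP(\Sigma_{n+1}),\\
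  I\Sigma_n + \FRT(\Sigma_{n+1}) &\nvdash \WPHP(\Sigma_{n+1}).
\end{align*}

Both proofs in \cite{Wang} are diagonalizations.
They list all formulas with parameters from a growing chain of models, and at each stage they make one offending map partial.
The first does this with \cite[Lemma 5.3]{BCWWY}.
The second has its own ultrafilter construction, which uses limit approximations to a coloring and a nonstandard iterate of the Ramsey function.

Here both separations come from one covering lemma.
It says that an interval of a countable model, however long, can be put inside a coded set of size at most $a^b$ without adding elements below $a$, where $b$ is any nonstandard number.
Once all intervals of the ground model are covered, every $\Sigma_{n+1}$-coloring is refined by a coded coloring whose number of colors does not depend on the domain.
One application of the ordinary finite Ramsey theorem then gives $\FRT(\Sigma_{n+1})$.
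For $\CARD(\Sigma_{n+1})$ it is enough that the extensions are proper and preserve longer and longer intervals.
Thus we need no list of requirements, no Limit Lemma and no iterated Ramsey function.

Much of the framework is inherited.
The ultrapowers are those of Paris \cite{Paris}, and chains of them were used for separations in \cite{BCWWY,Wang}.
From \cite[\S 4]{Wang} we keep the plan of preserving longer and longer intervals, and the idea of naming a new element by a function that represents it.
Preserving an initial segment in a cofinal extension goes back to Paris and Mills \cite{PM}; see \cite[Theorem 1.1]{Schmerl} for the usual argument with descending large sets.
Our choice of large sets imitates the fine complete ultrafilters that give strongly compact cardinals their covering property \cite[\S 22]{Kanamori}.

Section \ref{s:Formalizations} fixes the definitions and the classical facts that we quote.
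Section \ref{s:Basics} proves the covering lemma.
The two separations occupy Sections \ref{s:CARD} and \ref{s:FRT}, and Section \ref{s:Questions} records two questions.

\section{Formalizations}\label{s:Formalizations}

Throughout, $n$ is a positive integer and definitions may use parameters.
A number $z$ is identified with the interval $[0,z)$, which is written $[0,z)^M$ when the model matters.
A set is \emph{$M$-finite} if it is coded in $M$.
We identify it with its binary code, so the $M$-finite subsets of $r$ are the elements of $M$ below $2^r$.

Let $[y]^e$ be the set of $e$-element subsets of $y$.
The arrow $y \to (x)^e_k$ says that for every coded $C: [y]^e \to k$ there is a coded $H \subseteq y$ of size $x$ which is \emph{homogeneous}, meaning that $C$ is constant on $[H]^e$.
We write $\Sigma_{n+1}: y \to (x)^e_k$ if such a coded $H$ exists for every $\Sigma_{n+1}$-definable $C$.
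The four principles are as follows.
\begin{itemize}
  \item $\CARD(\Sigma_{n+1})$: no $\Sigma_{n+1}$-injection maps the universe into a number.
  \item $\GPHP(\Sigma_{n+1})$: for each $x$ there is $y$ with no $\Sigma_{n+1}$-injection $y \to x$.
  \item $\WPHP(\Sigma_{n+1})$: for each $x>0$ there is no $\Sigma_{n+1}$-injection $2x \to x$.
  \item $\FRT(\Sigma_{n+1})$: $\forall e,k,x\, \exists y\, (\Sigma_{n+1}: y \to (x)^e_k)$.
\end{itemize}

We use the elementary theory of $I\Sigma_n$ freely \cite[Chapter I]{HP}.
It has $\Pi_{n+2}$ axioms, and over $\PA^-$ it is equivalent to the least number principle for $\Sigma_n$-formulas and to that for $\Pi_n$-formulas.
It proves that bounded $\Sigma_n$-sets and bounded $\Pi_n$-sets are coded.
It also proves $B\Sigma_n$, so both classes are closed under bounded quantification.

In particular, $I\Sigma_n$ proves \emph{uniformization}: every $\Sigma_{n+1}$-relation contains a $\Sigma_{n+1}$-function with the same domain.
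Indeed, if the relation is $\exists w\, \psi(x,i,w)$ with $\psi \in \Pi_n$, send $x$ to the first coordinate of the least pair $\langle i,w \rangle$ satisfying $\psi$.
Hence Kaye's formulation of $\CARD(\Sigma_{n+1})$, which allows many-valued maps, agrees with the one above.

Two further classical results are needed.

\begin{theorem}\label{thm:knowns}
The following hold.
\begin{enumerate}
  \item \textup{(\cite[Theorem II.1.10]{HP})} $I\Sigma_1 \vdash \forall e,k,x\, \exists y\, (y \to (x)^e_k)$.
  \item \textup{(\cite[Proposition 3.2]{Kaye}; see also \cite[Lemma 3.4]{SS})} $I\Sigma_n \nvdash \CARD(\Sigma_{n+1})$.
\end{enumerate}
\end{theorem}

\section{Basics}\label{s:Basics}

Call $N$ a \emph{good} extension of $M \models I\Sigma_n$ if $N$ is a $\Sigma_{n+1}$-elementary cofinal extension of $M$ and $N \models I\Sigma_n$.
The union of an $\omega$-chain of good extensions is a good extension of every model in the chain.
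This follows from the elementary chain argument, since the axioms of $I\Sigma_n$ are $\Pi_{n+2}$.

Let $D$ be a nonempty $M$-finite set, and let $U$ be an ultrafilter on the algebra of $M$-finite subsets of $D$.
The ultrapower $\Ult_U(M)$ consists of the classes $[f]$, modulo $U$, of $M$-finite functions $f$ with domain $D$.
Elements of $M$ are identified with the classes of constant functions.
We recall the standard facts about it, with a proof for completeness.

\begin{proposition}[Paris \cite{Paris}]\label{pro:Ult}
If $M \models I\Sigma_n$, then \L o\'s's theorem holds in $\Ult_U(M)$ for $\Sigma_n$- and $\Pi_n$-formulas, and $\Ult_U(M)$ is a good extension of $M$.
\end{proposition}

\begin{proof}
Let $\varphi$ be $\Sigma_n$ and let $\vec f$ be a tuple of $M$-finite functions on $D$.
The set of $t \in D$ with $M \models \exists x\, \varphi(x,\vec f(t))$ is $M$-finite, and by $B\Sigma_n$ the least witnesses are bounded.
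So the function $g$ sending $t$ to the least witness, or to $0$ if there is none, is $M$-finite.
This supplies the quantifier step in the usual proof of \L o\'s's theorem, up to $\Sigma_n$ and $\Pi_n$.
In particular the ultrapower satisfies $\PA^-$.
If it satisfies $\exists x\, \varphi(x,[\vec f])$, then $[g]$ is the least witness by \L o\'s's theorem, so it also satisfies $I\Sigma_n$.

A $\Pi_n$-formula over $M$ that holds of $[f]$ holds in $M$ of some $f(t)$, which gives $\Sigma_{n+1}$-elementarity.
Finally, $[f]$ is at most the largest value of $f$, which gives cofinality.
\end{proof}

Both separations rest on the next lemma.

\begin{lemma}[Covering]\label{lem:cover}
Let $M \models I\Sigma_n$ be countable, and let $a,b,q \in M$ with $a \geq 2$ and $b$ nonstandard.
There are a countable good extension $N$ of $M$ and an $N$-finite set $S$ such that
\begin{enumerate}
  \item $[0,a)^N = [0,a)^M$;
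  \item $[0,q)^M \subseteq S$ and $N \models |S| \leq a^b$;
  \item every element of $N$ is $f(S)$ for some $M$-finite function $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Work first in $M$, with $M$-finite sets only.
Let $D$ be the set of subsets of $q$ of size at most $a^b$.
Call $X \subseteq D$ \emph{$m$-large} if every subset of $q$ of size at most $a^m$ is included in a member of $X$.
Thus $D$ is $b$-large.

If an $(m+1)$-large set $X$ is split into $a$ pieces, then some piece is $m$-large.
Otherwise, take for each piece the least subset of $q$ of size at most $a^m$ that is included in no member of that piece.
The union of these $a$ sets has size at most $a^{m+1}$ and is included in no member of $X$, a contradiction.

Now, outside $M$, list the $M$-finite functions $D \to a$ as $(f_j: j \in \mathbb{N})$.
By the last paragraph, and since $b$ is nonstandard, there are $M$-finite sets
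\[
  D = X_0 \supseteq X_1 \supseteq X_2 \supseteq \cdots
\]
such that $X_j$ is $(b-j)$-large and $f_j$ is constant on $X_{j+1}$.
The $X_j$ are nonempty, and the characteristic functions of all $M$-finite subsets of $D$ occur in the list.
So the $X_j$ generate an ultrafilter $U$.
Put $N = \Ult_U(M)$ and $S = [\mathrm{id}_D]$.

By \L o\'s's theorem, $|S| \leq a^b$ and $[f] = f(S)$ for every $f$.
An element of $N$ below $a$ has the form $[f_j]$, and it lies in $M$ because $f_j$ is constant on $X_{j+1}$.
Finally, let $z \in [0,q)^M$.
By largeness, every $X_j$ has a member containing $z$.
Hence $\{T \in D: z \notin T\} \notin U$, and so $z \in S$.
\end{proof}

\section{Cardinality Scheme and Generalized Pigeonhole Principle}\label{s:CARD}

The first separation is \cite[Theorem 4.1]{Wang}.

\begin{theorem}[Wang]\label{thm:CARD}
$I\Sigma_n + \CARD(\Sigma_{n+1}) \nvdash \GPHP(\Sigma_{n+1})$.
\end{theorem}

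\begin{proof}
By Theorem \ref{thm:knowns}(2), take a countable $M_0 \models I\Sigma_n$ in which a $\Sigma_{n+1}$-formula $\varphi$ defines an injection of the universe into some $d$.
Fix a nonstandard $b \in M_0$ and a sequence $2 \leq a_0 < a_1 < \cdots$ cofinal in $M_0$.
Obtain $M_{j+1}$ and $S_j$ by applying Lemma \ref{lem:cover} to $M_j$ with $a = a_j$ and $q = a_j^b+1$.
Since $|S_j| < q$, some element of $M_{j+1}$ below $q$ lies outside $S_j$, and hence outside $M_j$.
So $N = \bigcup_j M_j$ is a good extension of each $M_j$, and
\begin{equation}\label{eq:chain}
  [0,a_j)^N \subseteq M_j \neq N \qquad (j \in \mathbb{N}).
\end{equation}

We first show that $N \models \CARD(\Sigma_{n+1})$.
Suppose that $G: N \to r$ is a $\Sigma_{n+1}$-injection with parameter $p$.
Choose $j$ with $p,r < a_j$, so that $p$ and all values of $G$ lie in $M_j$.
By $\Sigma_{n+1}$-elementarity, each value of $G$ has a preimage in $M_j$.
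As $G$ is injective, $N = M_j$, contrary to \eqref{eq:chain}.

To see that $\GPHP(\Sigma_{n+1})$ fails in $N$, we inject an arbitrary $y \in N$ into $d$.
Choose $j$ with $y \leq a_j$, and consider in $N$ the $\Sigma_{n+1}$-relation
\[
  \theta(x,i) \ \Leftrightarrow\ i < d \wedge \exists f\, \big(\varphi(f,i) \wedge x = f(S_0)(S_1)\cdots(S_{j-1})\big).
\]
The equation says that the $j$ successive evaluations of coded functions are defined and yield $x$.
Each $x < y$ lies in $M_j$, so by $j$ uses of Lemma \ref{lem:cover}(3) it satisfies this equation for some $f \in M_0$.
For that $f$ there is $i<d$ with $\varphi(f,i)$ in $M_0$, hence in $N$, and then $\theta(x,i)$ holds.
Moreover, the $\Pi_{n+1}$-statement
\[
  \forall f,g,i\, \big(\varphi(f,i) \wedge \varphi(g,i) \to f = g\big)
\]
passes from $M_0$ to $N$.
So in $\theta(x,i)$ the number $i$ determines $f$, and therefore $x$.
Uniformizing $\theta$ on $y$ gives a $\Sigma_{n+1}$-injection $y \to d$.
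\end{proof}

\section{Definable Ramsey Theorem and Weak Pigeonhole Principle}\label{s:FRT}

The second separation comes with an extension theorem, \cite[Theorem 5.1]{Wang}.

\begin{theorem}[Wang]\label{thm:FRT}
Let $M \models I\Sigma_n$ be countable and let $a \in M$.
Then $M$ has a $\Sigma_{n+1}$-elementary cofinal extension $N \models I\Sigma_n + \FRT(\Sigma_{n+1})$ with $[0,a]^N = [0,a]^M$.

Consequently, $I\Sigma_n + \FRT(\Sigma_{n+1}) \nvdash \WPHP(\Sigma_{n+1})$.
\end{theorem}

The following lemma treats all colorings at once, including those whose parameters lie outside $M$.

\begin{lemma}\label{lem:refine}
Let $N$ be a good extension of $M \models I\Sigma_n$ and let $c \in N$.
Suppose that for every $q \in M$ some $N$-finite set of size at most $c$ includes $[0,q)^M$.
Then in $N$,
\[
  y \to (x)^e_{2^{kc}} \quad\text{implies}\quad \Sigma_{n+1}: y \to (x)^e_k.
\]
\end{lemma}

\begin{proof}
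Let $C: [y]^e \to k$ be $\Sigma_{n+1}$-definable in $N$.
Write $C(u) = i$ as $\exists w\, \psi(\langle u,i,p \rangle, w)$, where $p \in N$ and $\psi$ is a $\Pi_n$-formula without parameters.
By cofinality, fix $r \in M$ above all triples $\langle u,i,p \rangle$ of $N$ with $u \in [y]^e$ and $i<k$.
For each $s \in M$, form in $M$ the set
\[
  A_s = \{t < r: \exists w < s\ \psi(t,w)\}.
\]
The defining condition is $\Pi_n$, provably in $I\Sigma_n$.
So $A_s$ is $M$-finite, and the displayed equation is a $\Pi_{n+1}$-statement about its code, which remains true in $N$.
Since $M$ is cofinal in $N$, we have for all $u \in [y]^e$ and $i<k$ in $N$ that
\begin{equation}\label{eq:stages}
  C(u) = i \ \Leftrightarrow\ \text{there is } s \in M \text{ with } N \models \langle u,i,p \rangle \in A_s.
\end{equation}

All the codes $A_s$ lie in $[0,2^r)^M$.
They therefore belong to a single $N$-finite set $S$ of size at most $c$.
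In $N$, color each $u \in [y]^e$ by
\[
  E(u) = \{(i,A) \in k \times S: \langle u,i,p \rangle \in A\}.
\]
This coloring is $N$-finite and has at most $2^{kc}$ colors.
By \eqref{eq:stages}, $E(u) = E(v)$ implies $C(u) = C(v)$.
So every set homogeneous for $E$ is homogeneous for $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:FRT}]
If $M$ is standard, take $N = M$.
Otherwise fix a nonstandard $b \in M$ and list $M$ as $(q_j: j \in \mathbb{N})$.
Let $M_0 = M$, and obtain $M_{j+1}$ by applying Lemma \ref{lem:cover} to $M_j$ with the parameters $a+2$, $b$ and $q_j$.
Then $N = \bigcup_j M_j$ is a good extension of $M$ with $[0,a]^N = [0,a]^M$.
The hypothesis of Lemma \ref{lem:refine} holds with $c = (a+2)^b$, so $N \models \FRT(\Sigma_{n+1})$ by Theorem \ref{thm:knowns}(1).

For the last assertion, use Theorem \ref{thm:knowns}(2) to choose $M$ with a $\Sigma_{n+1}$-injection $M \to d$, and take $a = 2d$.
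The restriction of this injection to $2d$ is defined in $N$ by the same formula as in $M$, because $N$ is $\Sigma_{n+1}$-elementary over $M$ and has no new elements below $2d$.
Hence $\WPHP(\Sigma_{n+1})$ fails in $N$.
\end{proof}

\begin{corollary}[Wang]
Over $I\Sigma_n$ we have
\[
  \WPHP(\Sigma_{n+1}) \to \GPHP(\Sigma_{n+1}) \to \CARD(\Sigma_{n+1}),
\]
and neither implication reverses.
\end{corollary}

\begin{proof}
The implications are immediate from the definitions.
The second is strict by Theorem \ref{thm:CARD}.
The first is strict by Theorem \ref{thm:FRT}, because $\GPHP(\Sigma_{n+1})$ is the case $e = 1$, $x = 2$ of $\FRT(\Sigma_{n+1})$.
\end{proof}

\section{Questions}\label{s:Questions}

Kaye \cite{Kaye} asked whether $\CARD$ and $\GPHP$ are equivalent when taken for all definable maps.
The proof of Theorem \ref{thm:CARD} does not settle this.
It obtains $\CARD$ only at the level where the chain is elementary, and the chain is not $\Sigma_{n+2}$-elementary, since $\varphi$ ceases to define a total map.

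A second question concerns the ground model.
Its countability was used to list the functions in Lemma \ref{lem:cover} and to finish the chains in $\omega$ steps.

\begin{question}
Does Theorem \ref{thm:FRT} hold for uncountable $M$?
\end{question}

\end{document}
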